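\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{{\sc #1.} }{\hfill $\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Lk}{\mathbf{L}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Necessary and sufficient conditions for an irregular path to define an integral flat chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Gubinelli, Giaquinta and Tortorelli proved that H\"older curves of exponent $\gamma>1/2$ define integral flat chains. We replace this hypothesis by necessary and sufficient conditions: a) for arbitrary continuous curves; b) for Gaussian processes with stationary increments and regularly varying spectral density. The condition in b) is an explicit series test. In dimension $d\ge3$ it is the Sobolev condition $W^{1/2,2}$, and in the plane it is strictly weaker. We also show that for $d\geq3$ every set spanning a Brownian loop has infinite area.
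\end{abstract}

\section{Introduction}

Our starting point is the main theorem of \cite{FGGT}. If a curve in $\R^d$ is H\"older continuous with exponent $\gamma>1/2$, then the line integrals along its mollifications converge, and the limit is an integral flat chain. This means that, up to a rectifiable $1$-current, the curve bounds an integer multiplicity (i.m.) rectifiable surface of finite mass. The authors of \cite{FGGT} extend this to a class $W^{1/2,2}_C$ of continuous Sobolev curves, and they expect it to fail for Brownian motion. Two questions are left:

\medskip
a) exactly which continuous curves define integral flat chains?

\medskip
b) for stochastic processes, at exactly what regularity is the property lost?
\medskip

The sufficient conditions known to us stay at the level of $W^{1/2,2}$ or above, or are of a geometric nature. The space $W^{1/2,2}$ already governs discs of finite area in the work of Douglas \cite{Dou}. The H\"older case, which is the range of Young's integral \cite{You}, has been extended to higher dimensional currents by Z\"ust \cite{Zus} and Bouafia \cite{Bou}. Harrison and Norton \cite{HN} treat boundaries of domains under a summability condition on covering numbers. Antonelli and Young \cite{AY} reach $1/2$-H\"older planar curves whose dyadic increments are square summable. On the negative side, Werner's asymptotics \cite{Wer} imply that the winding number of planar Brownian motion is not integrable (see also \cite{SY,Sau}), which confirms the expectation of \cite{FGGT}.

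On question a) we prove in Theorem \ref{th:curves}, with no regularity assumption, that
\begin{center}
a curve defines an integral flat chain if and only if\\ it is a uniform limit of Lipschitz curves with bounded flat norms.
\end{center}
If the trace has zero $2$-dimensional measure, the chain is unique, and the condition becomes an inequality involving only linking numbers of the curve. The methods here are classical, except that for $d\ge4$ we use the recent comparison of real and integral flat norms in \cite{GMRT}.

The larger part of the paper concerns question b). We consider Gaussian processes with independent identically distributed coordinates, stationary increments, variance $\sigma^2(t)$ and a regularly varying spectral density. This includes every fractional Brownian motion. Theorem \ref{th:gauss} settles the question for the whole class, in every dimension. When $\sigma^2(t)/t$ is nondecreasing near $0$, it says that the paths define integral flat chains if and only if
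\[
\int_{0}\frac{\sigma^2(t)}{t^2}\,dt<\infty\quad(d\ge3),
\qquad\qquad
\int_{0}\frac{\sigma^2(t)}{t^2\log(1/t)}\,dt<\infty\quad(d=2).
\]
So the Sobolev condition of \cite{FGGT} is optimal in space, but not in the plane. For example, $\sigma^2(t)\asymp t\,(\log\frac1t)^{-\beta}$ requires $\beta>1$ in space, while in the plane every $\beta>0$ will do. The gain comes from cancellations between distant parts of the path that cover the same region, and it cannot be obtained from a regularity criterion valid in all dimensions (Remark \ref{rem:new}). The processes are in general neither Markov processes nor semimartingales, so the tools used for Brownian windings are not available.

It is also asked in \cite{FGGT} whether a stochastic path can bound a surface of finite $2$-dimensional Hausdorff measure. This is weaker than finite mass, since multiplicities are ignored, and in the plane it is trivially true. For $d\ge3$ we show that it is false for Brownian motion.

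\section{Preliminaries on deterministic and stochastic currents}

\subsection{Deterministic currents}

Throughout, $d\geq 2$. We follow the terminology of \cite{Fed}. The space of smooth compactly supported $1$-forms is $\mathcal D^1$, mass is denoted by $\M$, and $|V|$ is the Lebesgue measure of a set $V$. The flat norm of a $1$-current is
\[
\F(S)=\sup\{S(\varphi):\varphi\in\mathcal D^1,\ \|\varphi\|_\infty\le1,\ \|d\varphi\|_\infty\le1\}.
\]
A \emph{flat chain} is a compactly supported $\F$-limit of normal currents. It can be written as $R+\partial T$, where $R$ and $T$ are integrable fields of vectors and $2$-vectors with compact support \cite[4.1.18]{Fed}. An \emph{integral flat chain} is a current $S=R+\partial T$ with $R,T$ i.m.\ rectifiable and compactly supported. The infimum of $\M(R)+\M(T)$ over such decompositions is denoted by $\F_I(S)$. Clearly $\F\le\F_I$. By \cite[Corollary 1.2]{GMRT},
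\begin{equation}\label{gmrt}
\F_I(Z)\le C_d\,\F(Z)\qquad\text{for every integral $1$-current $Z$ in $\R^d$.}
\end{equation}
For $d\le3$ this goes back to Federer \cite{Fed2}.

Let $X:[0,1]\to\R^d$ be continuous, with trace $\Gamma$. We write $[Y]$ for the current of a Lipschitz curve $Y$.

\begin{definition}
The curve $X$ \emph{defines} the current $S$ if there are Lipschitz curves $Y_n\to X$ uniformly such that $\F([Y_n]-S)\to0$.
\end{definition}

In this case $\int_0^1\langle\varphi(Y_n),dY_n\rangle\to S(\varphi)$ for every $C^1$ form $\varphi$.

Call $\varphi\in\mathcal D^1$ \emph{admissible} if $d\varphi=0$ in a neighbourhood of $\Gamma$. Then $\int_X\varphi$ is defined by means of local primitives, and it is the limit of $[Y_n](\varphi)$ whenever $Y_n\to X$ uniformly. Similarly, $X$ has an integer intersection number with any flat $(d-1)$-dimensional cube or disc, provided that $\Gamma$ misses its rim and that it contains no endpoint of $X$. We set
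\begin{align*}
\F(X)&=\liminf_{Y\to X\text{ uniformly}}\F([Y]),\\
\Lk(X)&=\sup\Big\{\int_X\varphi:\ \varphi\text{ admissible},\ \|\varphi\|_\infty\le1,\ \|d\varphi\|_\infty\le1\Big\}.
\end{align*}
Then $\Lk(X)\le\F(X)$. If $Y_n\to X$ uniformly and $[Y_n]\to S$ as currents, then
\begin{equation}\label{rep}
S(\varphi)=\int_X\varphi\qquad\text{for every admissible }\varphi,
\end{equation}
and hence $\F(S)\ge\Lk(X)$.

\subsection{Stochastic currents}\label{sec:gauss}

Let $(X_t)_{t\in\R}$ be a continuous centred Gaussian process in $\R^d$ with $X_0=0$, stationary increments, and independent identically distributed coordinates. Write
\[
\sigma^2(t)=E[(X^1_t)^2]=\int_\R|e^{i\lambda t}-1|^2\,\mu(d\lambda),
\]
with $\mu$ symmetric. Our standing assumption is:
\begin{quote}
for large $\lambda$, the measure $\mu$ has a density that is regularly varying at infinity with index $-1-2H$, where $0<H<1$.
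\end{quote}
Fix a nonnegative $\eta\in C^1$ with support in $[-1,1]$ and integral one. For $0<\alpha\le1$ let $X^\alpha=\eta_\alpha*X$, where $\eta_\alpha(t)=\alpha^{-1}\eta(t/\alpha)$. Let $S^\alpha$ be the current of $(X^\alpha_t)_{t\in[0,1]}$. Finally put $r_k=\sigma(2^{-k})$ and, for $k\ge0$ and $n\in\mathbb Z$,
\[
a_k=2^kr_k^2,\qquad G_k=\sum_{j=0}^k\frac1{a_j},\qquad
B_n=\{k:2^n\le G_k<2^{n+1}\},\qquad A_n=\sum_{k\in B_n}a_k .
\]
The two tests that we shall meet are $\sum a_k<\infty$ and $\sum(2^{-n}A_n)^{1/2}<\infty$. Neither changes if $(a_k)$ is replaced by a comparable sequence, because each new block is covered by boundedly many old blocks with nearby indices, and conversely.

\begin{lemma}\label{lem:red}
Up to replacing the law of $X|_{[-1,2]}$ by an equivalent one, and changing $\sigma^2(t)$ by $O(t^2)$, we may assume that $\mu(d\lambda)=\lambda^{-2}a(\lambda)\,d\lambda$, where $a$ is even and positive and, for every $\theta>|1-2H|$,
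\begin{equation}\label{potter}
a(\lambda)/a(\lambda')\le C_\theta\max\{\lambda/\lambda',\lambda'/\lambda\}^{\theta}\qquad(\lambda,\lambda'>0).
\end{equation}
\end{lemma}

\begin{proof}
For large $R$, replace $\mu$ on $[-R,R]$ by $\lambda^{-2}d\lambda$. Then \eqref{potter} follows from Potter's bounds \cite[Theorem 1.5.6]{BGT}. The old and the new process are both obtained by adding an independent smooth process to the part $X'$ with frequencies $|\lambda|>R$. So it is enough to show that every smooth $g$ with $g(0)=0$ belongs, on $[-1,2]$, to the Cameron--Martin space of $X'$.

Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,2]$, and let $\Pi$ be the Fourier projection onto $[-R,R]$. The operator $\chi\Pi$ is compact on $L^2$. Its norm is less than one, since no nonzero band-limited function has compact support. Hence $v=\chi(g'+\Pi v)$ has a solution, and $v\in C_c^\infty$. The function $u=v-\Pi v$ equals $g'$ on $[-1,2]$, its Fourier transform vanishes on $[-R,R]$, and $\int|\hat u|^2/a<\infty$. This proves the claim.
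\end{proof}

All our conclusions are almost sure statements or statements of convergence in probability, so we make this reduction once and for all. We fix $\theta<1$ in \eqref{potter}, with $\theta=1/4$ if $H=1/2$. The variance of $\int g\,dX^1$ is $\|g\|_a^2=\int|\hat g|^2a\,d\lambda$. By dominated convergence $\sigma^2$ is regularly varying at $0$ with index $2H$, and
\begin{equation}\label{sigma}
\sigma^2(t)\asymp t\,a(1/t),\qquad \sigma^2(t)\le C(t/s)^{1-\theta}\sigma^2(s)\quad(0<t\le s).
\end{equation}
Consequently the processes $s\mapsto(X_{t+\tau s}-X_t)/\sigma(\tau)$ form a tight family on bounded intervals, and their oscillations have uniform Gaussian tails. After changing finitely many $r_k$, and $a_k$ with them, we may also assume that
\begin{equation}\label{ratio}
1<q\le r_{k-1}/r_k\le C\qquad(k\ge1).
\end{equation}
Note that $a_k\asymp a(2^k)$ and $G_k\le CG_{k-1}$.

A dyadic interval $I=[t_I,t_I+2^{-k}]\subset[0,1]$ has \emph{level} $k$. We write $r_I=r_k$, and $\Lambda_I$ for the tent function of height one on $I$.

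\begin{lemma}\label{lem:split}
There are $\kappa>0$ and $\beta_0<1$ with the following properties.

a) Let $\chi_\tau$ equal $0$ before $3\tau/2$, equal $1$ after $5\tau/2$, and be affine in between. We can realize $X$ as $\tilde X+\kappa\sigma(\tau)\xi\chi_\tau$, where $\xi$ is a standard Gaussian vector independent of $\tilde X$.

b) We can realize $X$ as $Y+\kappa\sum_Ir_I\xi_I\Lambda_I$, where the $\xi_I$ are independent standard Gaussian vectors and $Y$ is a continuous centred Gaussian process independent of them.

c) If $u$ is a function of the increments of $X$ before a given time, and $u'$ of the increments after it, then $\operatorname{Cov}(u,u')\le\beta_0(\Var u\,\Var u')^{1/2}$.
\end{lemma}

\begin{proof}
To split off an independent summand $\kappa\sum\xi_ih_i$ we need $\kappa^2\sum(\int gh_i')^2\le\|g\|_a^2$ for all step functions $g$. By duality it suffices to show that
\[
\int\Big|\sum c_i\widehat{h_i'}\Big|^2\frac{d\lambda}{a(\lambda)}\le C\sum c_i^2.
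\]
For a), \eqref{potter} gives $\int|\widehat{\chi_\tau'}|^2/a\le C\int\min\{1,(\tau\lambda)^{-2}\}/a\le C/\sigma^2(\tau)$.

For b), $r_I\Lambda_I'$ is $2\sqrt{a_k}$ times the normalized Haar function of $I$. Let $g_k$ be a combination of Haar functions of level $k$. Then $\hat g_k(2^ku)=2^{-k/2}\hat h(u)p(u)$, where $|\hat h(u)|\le C\min\{|u|,|u|^{-1}\}$ and $p$ is a trigonometric polynomial with $\int_0^{2\pi}|p|^2=2\pi\|g_k\|_2^2$. Therefore
\[
\int_{2^j\le|\lambda|<2^{j+1}}|\hat g_k|^2\le C2^{-|j-k|}\|g_k\|_2^2\qquad(j\in\mathbb Z).
\]
By \eqref{potter} and Young's convolution inequality,
\[
\int\Big|\sum_k\sqrt{a_k}\,\hat g_k\Big|^2\frac{d\lambda}{a}\le C\sum_j\Big(\sum_k2^{-(1-\theta)|j-k|/2}\|g_k\|_2\Big)^2\le C\sum_k\|g_k\|_2^2 .
\]

For c), \eqref{potter} with $\theta<1$ says that $a$ is an $A_2$ weight. So the Riesz projection is bounded on $L^2(a)$ \cite{HMW}, that is, $\|g1_{(-\infty,t)}\|_a\le C\|g\|_a$. Thus the Gaussian spaces of past and future increments make a positive angle. The maximal correlation of two Gaussian spaces equals the cosine of their angle \cite[Chapter 10]{Jan}.
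\end{proof}

We shall use several times the following consequence of Markov's inequality. If $0\le Y_i\le1$, $EY_i\ge1-\delta$, and $w_i\ge0$ are finitely many weights, then
\begin{equation}\label{markov}
P\Big(\sum w_iY_i\ge\tfrac12\sum w_i\Big)\ge1-2\delta .
\end{equation}

\section{Curves of finite flat norm define integral flat chains}

For $\delta>0$ and $y\in[0,\delta)^d$, consider the edges $\ell$ of the lattice $y+\delta\mathbb Z^d$. The \emph{dual face} of $\ell$ is the $(d-1)$-cube of side $\delta$, with sides parallel to the axes, that is orthogonal to $\ell$ and centred at its midpoint. Let $n(\ell)$ be the intersection number of $X$ with this face. When all these numbers are defined, put $P_{\delta,y}=\sum_\ell n(\ell)[\ell]$.

This is the current of a lattice curve within distance $C\delta$ of $X$. Indeed, approximate $X$ by a polygon transversal to the dual faces, and join the centres of the dual cubes that it visits successively.

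\begin{theorem}\label{th:curves}
Let $X:[0,1]\to\R^d$ be continuous.

a) $X$ defines an integral flat chain if and only if $\F(X)<\infty$.

b) Assume that the projections of $\Gamma$ on the coordinate $2$-planes have zero area, as is the case if $\Hm^2(\Gamma)=0$. Then $\F(X)=\Lk(X)$. If this number is finite, there is exactly one flat chain $S$ satisfying \eqref{rep}. It is an integral flat chain, $X$ defines it, and
\begin{equation}\label{lattice}
\lim_{\delta\to0}\ \delta^{-d}\int_{[0,\delta)^d}\F(P_{\delta,y}-S)\,dy=0 .
\end{equation}
\end{theorem}

The duality argument below is of the kind used in \cite{Fed2,HL}. Averaging the deformation over translations follows White \cite{Whi}.

\medskip
\begin{proof}
\textbf{Step 1} (proof of a). Necessity is clear. Let $Y_n\to X$ uniformly, with $\F([Y_n])$ bounded. By \eqref{gmrt}, $[Y_n]=R_n+\partial T_n$ with integral currents of bounded mass. After a projection we may assume that they lie in a fixed ball. Since $\M(\partial R_n)\le2$, the compactness theorem \cite[4.2.17]{Fed} gives $R_n\to R$ in $\F_I$ along a subsequence.

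Let $u=\dist(\cdot,\Gamma)$. Choose $\varepsilon_{n,j}\in(2^{-j-1},2^{-j})$ so that the slice of $T_n$ by $u$ at this level has mass at most $C2^j$. Let $T_n^j$ be the restriction of $T_n$ to $\{u>\varepsilon_{n,j}\}$. For fixed $j$ and large $n$, the curve $Y_n$ misses this set, so $\M(\partial T_n^j)$ is bounded in $n$. Along a diagonal subsequence, $T_n^j\to T^j$ in $\F_I$ for every $j$. The currents $T_n^{j+1}-T_n^j$ are disjoint pieces of $T_n$, so lower semicontinuity gives $\sum_j\M(T^{j+1}-T^j)<\infty$. Hence $T^j$ converges in mass to an i.m.\ rectifiable current $T$.

If $n_j\to\infty$ fast enough, then
\[
[Y_{n_j}]-\partial U_j=R_{n_j}+\partial T^j_{n_j}\longrightarrow R+\partial T\quad\text{in }\F_I ,
\]
where $U_j=T_{n_j}-T_{n_j}^j$ is an integral current supported in $\{u\le2^{-j}\}$. By the deformation theorem we may replace $U_j$ by a sum of triangles of diameter at most $2^{-j}$, contained in $\{u\le2^{1-j}\}$, without changing the limit. For each triangle, insert in $Y_{n_j}$ an excursion that goes to the triangle along a short segment, runs round its boundary, and returns along the same segment. If the excursions take little enough time, the new curves still converge uniformly to $X$, and their currents are $[Y_{n_j}]-\partial U_j$. So $X$ defines $R+\partial T$.

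\textbf{Step 2} (a real flat chain). Suppose that $\Lk(X)<\infty$. Apply the Hahn--Banach theorem to the pairs $(\varphi,d\varphi)$, with $\varphi$ admissible, in $C_0(\R^d)\times C_0(\R^d\setminus\Gamma)$. We obtain finite measures $R$ on $\R^d$ and $T$ on $\R^d\setminus\Gamma$, with $\M(R)+\M(T)\le\Lk(X)$, such that $S=R+\partial T$ satisfies \eqref{rep}. In particular $S$ is supported in $\Gamma$ and $\F(S)=\Lk(X)$.

Exact test forms show that $\partial R=\delta_{X_1}-\delta_{X_0}$. Forms supported off $\Gamma$ show that $\partial T=-R$ in $\R^d\setminus\Gamma$. Multiplying by cutoff functions, we see that $R$ and $T$ are limits in mass of normal currents. Thus $S$ is a flat chain.

\textbf{Step 3} (uniqueness). Let $S$ be any flat chain satisfying \eqref{rep}, and write $S=R+\partial T$ with integrable fields. Let $Q_i$ be the $(d-1)$-cube of side $\delta$ centred at $0$ and orthogonal to $e_i$, and let $\nu_i$ be surface measure on it. The flux $\Phi_i=S^i*\nu_i$ is an integrable function. Indeed, $(\partial T)^i$ contains only derivatives $\partial_j$ with $j\ne i$, and $\partial_j\nu_i$ is then a finite measure.

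The intersection number $n_i(x)$ of $X$ with $x+Q_i$ is defined on an open set. Its complement is null, by the assumption on the projections. If a test function $\psi$ is supported in this open set, then $(\psi*\nu_i)\,dx^i$ is admissible, and \eqref{rep} gives $\int\psi\Phi_i=\int\psi n_i$. So $\Phi_i=n_i$ almost everywhere. Since $\delta^{1-d}\Phi_i\to S^i$ as $\delta\to0$, the chain $S$ is determined by $X$.

\textbf{Step 4} (conclusion). For a flat chain $Z$, let $\mathcal P_{\delta,y}Z$ be the lattice chain whose coefficient on $\ell$ is the flux of $Z$ through the dual face. By Step 3, $\mathcal P_{\delta,y}S=P_{\delta,y}$ for almost every $y$. By Stokes' formula, $\mathcal P_{\delta,y}\partial T$ is the boundary of the lattice $2$-chain whose coefficients are the integrals of $T$ over the dual $(d-2)$-cubes. Fubini's theorem then gives
\[
\delta^{-d}\int_{[0,\delta)^d}\F\big(\mathcal P_{\delta,y}(R+\partial T)\big)\,dy\le C(\|R\|_1+\|T\|_1).
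\]
If $Z$ is a smooth compactly supported field, then $\mathcal P_{\delta,y}Z\to Z$ as currents, uniformly in $y$, with bounded masses and boundary masses. By \cite[4.2.17]{Fed} the convergence holds in $\F$. Approximating $R$ and $T$ in $L^1$ by smooth fields, we obtain \eqref{lattice}.

It follows that $X$ defines $S$, and that $\F(X)\le\F(S)=\Lk(X)$. By a), $X$ also defines an integral flat chain. That chain satisfies \eqref{rep}, so it is equal to $S$.
\end{proof}

\begin{remark}
A $\gamma$-H\"older curve with $\gamma>1/2$ has $\Hm^2(\Gamma)=0$, and its mollifications have bounded flat norms. The chain constructed in \cite{FGGT} is therefore the chain $S$ of part b).
\end{remark}

\section{Gaussian paths define integral flat chains exactly when a series converges}

From now on $X$ is a process as in Section \ref{sec:gauss}, and $\Gamma=X([0,1])$. By the \emph{loop} of $X$ we mean $X|_{[0,1]}$ followed by the segment from $X_1$ to $X_0$. Following Harrison and Pugh \cite{HP}, we define spanning by linking: for $d\geq3$, a set \emph{spans} the loop if it meets every round $(d-2)$-sphere that is disjoint from the loop and has linking number $\pm1$ with it.

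\begin{theorem}\label{th:gauss}
Consider the condition
\begin{equation}\label{test}
\sum_ka_k<\infty\quad\text{if }d\ge3,\qquad\qquad\sum_n(2^{-n}A_n)^{1/2}<\infty\quad\text{if }d=2.
\end{equation}

a) If \eqref{test} holds, there is a random integral flat chain $S$ such that $\F_I(S^\alpha-S)\to0$ in probability as $\alpha\to0$. In particular $X$ almost surely defines $S$, and for every $C^1$ form $\varphi$,
\[
\int_0^1\langle\varphi(X_t^\alpha),dX^\alpha_t\rangle\longrightarrow S(\varphi)\quad\text{in probability.}
\]

b) If \eqref{test} fails and $\alpha_m\to0$ is any sequence, then almost surely $S^{\alpha_m}$ does not converge, even in the sense of currents, to a flat chain.

c) If \eqref{test} fails, $H=1/2$, and either $d\ge3$ or $G_k\to\infty$, then $\Lk(X)=\infty$ almost surely. So $X$ defines no flat chain, whatever approximation is used.

d) If \eqref{test} fails, $H=1/2$ and $d\ge3$, then almost surely every set spanning the loop of $X$ has infinite $\Hm^2$ measure.
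\end{theorem}

If $H>1/2$, then $a_k$ decays geometrically and both tests hold. If $G_k$ is bounded, as it is for $H<1/2$, then $a_k\to\infty$, one of the $A_n$ is infinite, and both tests fail.

Part a) under the assumption $\sum a_k<\infty$ is the argument of \cite{FGGT}. By Minkowski's inequality and \eqref{sigma},
\[
E|\partial_tX^\alpha_t|^2+E|\partial_\alpha X^\alpha_t|^2\le C\sigma^2(\alpha)/\alpha^2 .
\]
So the surface $(t,\alpha)\mapsto X^\alpha_t$ has finite expected area, and its sides $t=0,1$ have finite expected length. By Stokes' formula, $S^\alpha$ converges in $\F_I$ almost surely. The remaining assertions are proved in the next four subsections. In the first three, $d=2$.

\subsection{The area of a neighbourhood of the path}

Let $V_k$ be the closed $r_k$-neighbourhood of the union, over $t\in[0,1]$, of the convex hulls of $X([t-2^{-k},t+2^{-k}])$. It contains the $r_k$-neighbourhood of $\Gamma$, and that of $X^\alpha([0,1])$ for all $\alpha\le2^{-k}$.

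\begin{proposition}\label{prop:sausage}
$(E|V_k|^2)^{1/2}\le C/G_k$. In particular, if $G_k\to\infty$ then $|\Gamma|=0$ almost surely.
\end{proposition}

For Brownian motion this is the classical order of the area of the Wiener sausage. Cutting the sausage into pieces and subtracting their intersections is familiar from that case \cite{LG}. The qualitative question of polarity of points for processes like ours is studied in \cite{HLX}.

\medskip
\begin{proof}
We may assume that $k\ge3$. Define $V(I)$ like $V_k$, but with $t$ ranging over an interval $I$. For $0\le j<k$ let $m_j=2^j\big\||V([0,2^{-j}])|\big\|_{L^2}$. Bounding the area by the squared diameter gives $m_j\le C_0a_j$. We claim that
\begin{equation}\label{recur}
m_{j-2}^2\le m_j^2\,(1-c\,m_j/a_j)\qquad(2\le j<k).
\end{equation}

Let $\tau=2^{-j}$, $I_i=[(i-1)\tau,i\tau]$, $u_i=|V(I_i)|$ for $1\le i\le 4$, and $v=\|u_1\|_{L^2}$. Then $m_j/a_j=v/r_j^2$. Put $D=|V(I_1)\cap V(I_4)|$ and $U=|V([0,4\tau])|$. Since $U\le\sum u_i-D$, we have $U^2\le(\sum u_i)^2-u_1D$. The variable $u_1$ depends on increments before $3\tau/2$, and $u_4$ on increments after $5\tau/2$. By stationarity and Lemma \ref{lem:split} c),
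\[
EU^2\le16v^2-2(1-\beta_0)\Var u_1-E[u_1D].
\]
If $\Var u_1\ge v^2/100$, this gives \eqref{recur}, because $m_j/a_j\le C_0$.

Otherwise Chebyshev's inequality shows that $u_1,u_4\ge v/2$ with probability at least $9/10$. Use Lemma \ref{lem:split} a), and let $\tilde V$ denote the sets built from $\tilde X$. Then
\[
V(I_1)=\tilde V(I_1),\qquad V(I_4)=\tilde V(I_4)+\kappa\sigma(\tau)\xi,
\]
so $u_1$ and $u_4$ are functions of $\tilde X$. With probability at least $9/10$, the set $\tilde V(I_1)\cup\tilde V(I_4)$ has diameter at most $Cr_j$. On that event, with $p$ the density of $\kappa\sigma(\tau)\xi$,
\[
E[D\mid\tilde X]=\int_{\tilde V(I_1)}\int_{\tilde V(I_4)}p(x-y)\,dy\,dx\ge c\,u_1u_4/r_j^2 .
\]
Hence $E[u_1D]\ge cv^3/r_j^2$, and \eqref{recur} follows again.

From \eqref{recur} we get $1/m_{j-2}\ge1/m_j+c/(2a_j)$. Sum over $j=k-1,k-3,\dots$, and use $a_j\asymp a_{j+1}$ and $m_0\le m_1$. The result is $1/m_0\ge cG_k$.
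\end{proof}

\subsection{The planar test is sufficient}

Let $\omega=(x_1dx_2-x_2dx_1)/(2\pi|x|^2)$. For $z\notin\Gamma$ let $\Theta(z)=\int_X\omega(\cdot-z)$, the number of turns of $X|_{[0,1]}$ around $z$. Let $\Theta^\alpha$ be the same function for $X^\alpha$. It is locally integrable, and harmonic off the trace of $X^\alpha$. Fix a smooth radial probability density $\rho$ supported in the unit disc, and let $\rho_\varepsilon$ be its rescaling to radius $\varepsilon$.

We assume that the planar test holds. By the comments after Theorem \ref{th:gauss}, we may take $H=1/2$ and $\theta=1/4$, and we have $G_k\to\infty$. The Fourier transform of $\Theta^\alpha$ has modulus $|Z(\xi)|/|\xi|$, where
\[
Z(\xi)=\int_0^1e^{-i\langle\xi,X^\alpha_t\rangle}\Big\langle\frac{\xi^\perp}{|\xi|},dX_t^\alpha\Big\rangle .
\]
Fourier coefficients of this type are used in \cite{FGGT} to study Sobolev regularity.

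\begin{lemma}\label{lem:fourier}
Let $2^{-m-1}<\alpha\le2^{-m}$. With constants independent of $\alpha$,
\[
E|Z(\xi)|^2\le\begin{cases}C&\text{if }|\xi|\le1/r_0,\\ Ca_j&\text{if }1/r_j\le|\xi|\le1/r_{j+1},\ j<m,\\ Ca_m/(r_m|\xi|)&\text{if }|\xi|\ge1/r_m.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\sigma_\alpha^2(t)$ be the variance of an increment of one coordinate of $X^\alpha$. Then $\sigma_\alpha\le\sigma$. Keeping only the frequencies $|\lambda|\le1/s$ gives
\begin{equation}\label{sigmaalpha}
\sigma_\alpha(t)\ge c\,\sigma(s)\,t/s,\qquad s=\max\{t,\alpha\}.
\end{equation}
The components of $X$ along $\xi$ and $\xi^\perp$ are independent. Conditioning on the first, we find
\[
E|Z(\xi)|^2=\int\hat\psi(\lambda)\,a(\lambda)|\hat\eta(\alpha\lambda)|^2d\lambda,\qquad\psi(t)=(1-|t|)_+\,e^{-|\xi|^2\sigma_\alpha^2(t)/2}.
\]
Here $0\le\hat\psi\le\int\psi$ and $\int\hat\psi=2\pi$.

In the first two cases let $\tau=2^{-j}$, with $j=0$ in the first. By \eqref{sigma} and \eqref{sigmaalpha}, $\int\psi\le C\tau$. So the frequencies $|\lambda|\le1/\tau$ contribute at most $Ca_j$. For $|t|\le\tau$ we have $1-\psi(t)\le C|t/\tau|^{3/4}$. The usual tail inequality for characteristic functions gives $\int_{|\lambda|\ge2^i/\tau}\hat\psi\le C2^{-3i/4}$. Since $a(2^i/\tau)\le C2^{i/4}a_j$, the higher frequencies also contribute at most $Ca_j$.

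In the third case, \eqref{sigma} and \eqref{sigmaalpha} give $\int\psi\le C\alpha/(r_m|\xi|)$. Moreover $\int a|\hat\eta(\alpha\cdot)|^2\le Ca_m/\alpha$, because $|\hat\eta(u)|\le C/(1+|u|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss} a) for $d=2$]
\textbf{Step 1} (one block of scales). Let $m$ be as in the lemma. Suppose that $k<k'\le m$ and that $k,\dots,k'-1$ belong to $B_n$. Put
\[
D=\Theta^\alpha*\rho_{r_{k'}}-\Theta^\alpha*\rho_{r_k}.
\]
The corresponding multiplier is bounded by $C\min\{r_k|\xi|,1,(r_{k'}|\xi|)^{-1}\}$. By Plancherel's theorem and Lemma \ref{lem:fourier},
\[
E\|D\|_2^2\le C\sum_{j<k}a_j\frac{r_k^2}{r_j^2}+C\sum_{k\le j<k'}a_j+C\sum_{j\ge k'}a_j\frac{r_j^2}{r_{k'}^2}\le CA_n .
\]
Indeed, the terms of the first sum are $2^{j-k}a_k$, and those of the last are at most $C2^{-(j-k')/2}a_{k'}$. The same bound holds for $D=\Theta^\alpha-\Theta^\alpha*\rho_{r_k}$ if $k,\dots,m$ belong to $B_n$.

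In both cases $D$ vanishes outside $V_k$, by the mean value property. The Cauchy--Schwarz inequality and Proposition \ref{prop:sausage} give
\[
E\|D\|_1\le(E|V_k|)^{1/2}(E\|D\|_2^2)^{1/2}\le C(2^{-n}A_n)^{1/2}.
\]

\textbf{Step 2} (convergence). Summing over the blocks, we obtain for $l\in B_{n_0}$ and $\alpha\le2^{-l}$
\[
E\|\Theta^\alpha-\Theta^\alpha*\rho_{r_l}\|_1\le C\sum_{n\ge n_0}(2^{-n}A_n)^{1/2}.
\]
The right side tends to $0$ as $l\to\infty$. For fixed $l$, Fourier inversion and Lemma \ref{lem:fourier} bound $E|\Theta^\alpha*\rho_{r_l}(z)|^2$ uniformly in $z$ and $\alpha$. Hence, along any sequence $\alpha\to0$, the functions $\Theta^\alpha$ are uniformly integrable on $\Omega\times K$ for every disc $K$. They converge to $\Theta$ off $\Gamma$, and $|\Gamma|=0$. So they converge in $L^1(\Omega\times K)$.

Let $w^\alpha$ and $w$ be the winding numbers of the loops of $X^\alpha$ and $X$. They differ from $\Theta^\alpha$ and $\Theta$ by the angle functions of the closing segments, which are bounded by $1/2$ and converge almost everywhere. They all vanish outside one random disc. Therefore $w\in L^1$ almost surely, and $\|w^\alpha-w\|_1\to0$ in probability.

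Finally, $S^\alpha$ is the boundary of the $2$-current with multiplicity $w^\alpha$, plus the segment from $X_0^\alpha$ to $X_1^\alpha$. So $S^\alpha$ converges in $\F_I$, in probability, to the integral flat chain
\[
S(\varphi)=\int_{\R^2}w\,d\varphi+\int_{[X_0,X_1]}\varphi .
\]
\end{proof}

\subsection{The planar test is necessary}

Here $H\in(0,1)$ is arbitrary. For a continuous path $x$, let $\Theta_I(z;x)$ be the number of turns of $x|_I$ around $z$. A measurable functional $F(z;x)$ with values in $[-\infty,\infty]$ is called \emph{$\varepsilon$-local} if it has the following property. Suppose that $x$ and $x'$ coincide outside the interiors of finitely many nonoverlapping intervals $I\subset[0,1]$, and that on these intervals both stay at distance greater than $\varepsilon$ from $z$. Then
\[
F(z;x)-\sum_I\Theta_I(z;x)=F(z;x')-\sum_I\Theta_I(z;x').
\]

The function $\Theta$, extended by $+\infty$ on $\Gamma$, is $0$-local. For another example let $\varphi_{z,\varepsilon}=(\rho_\varepsilon*\omega)(\cdot-z)$. This form equals $\omega(\cdot-z)$ outside the disc of radius $\varepsilon$ around $z$. Hence, for any sequence $\alpha_m\to0$,
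\[
F_\varepsilon(z)=\limsup_{m\to\infty}S^{\alpha_m}(\varphi_{z,\varepsilon})
\]
is $\varepsilon$-local. Let $U$ be the closed $r_0$-neighbourhood of $\Gamma$.

\begin{proposition}\label{prop:tail}
For every $\delta>0$ there are $c,M_0>0$ with the following property. Let $B$ be a finite subset of $B_n\setminus\{0\}$, let $A=\sum_{k\in B}a_k$, and suppose that $M=(2^nA)^{1/2}\ge M_0$. If $F$ is $\varepsilon$-local and $\varepsilon\le\min_{k\in B}r_k$, then with probability at least $1-4\delta$,
\[
|\{z\in U:|F(z;X)|\ge cM\}|\ge c\,2^{-n}.
\]
\end{proposition}

\begin{proof}
Constants may depend on $\delta$, but not on $n$, $B$ or $F$. We realize $X$ as in Lemma \ref{lem:split} b). For $I$ of level $k$ write
\[
X_{t_I+2^{-k}s}=X_{t_I}+r_k\big(g_I(s)+\zeta_I(s)\big),\qquad0\le s\le1,
\]
where $\zeta_I$ collects the terms $\xi_J\Lambda_J$ with $J\subset I$. The processes $g_I$ and $\zeta_I$ are independent, so by \eqref{sigma} the $g_I$ form a tight family. Fix a compact set $\mathcal K\subset C([0,1];\R^2)$ and a constant $K_0$ such that, for every $I$,
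\begin{equation}\label{tame}
P\big(g_I\in\mathcal K,\ \diam X(I)\le K_0r_I\big)\ge1-\delta/2 .
\end{equation}
Put $b=(q-1)/4$ and $K_1=K_0+q$.

\textbf{Step 1} (conditionally independent arcs). Fix $z$. Let $\mathcal W(z)$ be the set of dyadic intervals $I$, of level $k\in B$, such that
\begin{equation}\label{whitney}
r_k<\dist(z,X(I))\le r_{k-1}.
\end{equation}
If $I$ satisfies \eqref{whitney}, then no dyadic interval strictly inside $I$ or strictly containing $I$ does. So the elements of $\mathcal W(z)$ do not overlap.

Let $\mathcal A$ be a possible value of $\mathcal W(z)$. Let $\mathcal F_{\mathcal A}$ be generated by $Y$ and by those $\xi_J$ for which $J$ is contained in no element of $\mathcal A$. By the observation just made, $\{\mathcal W(z)=\mathcal A\}$ is the intersection of an event in $\mathcal F_{\mathcal A}$ with the events \eqref{whitney} for $I\in\mathcal A$. Consequently, given $\mathcal W(z)=\mathcal A$ and $\mathcal F_{\mathcal A}$, the processes $\zeta_I$, $I\in\mathcal A$, are independent, each with its original law conditioned on \eqref{whitney}. By locality, under this conditioning $F(z;X)$ equals $\sum_{I\in\mathcal A}\Theta_I(z;X)$ plus a constant, which may be infinite.

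\textbf{Step 2} (anticoncentration). Call $I\in\mathcal W(z)$ \emph{good} if $g_I\in\mathcal K$ and both endpoints of the arc $X|_I$ are at distance between $(1+2b)r_I$ and $K_1r_I$ from $z$. Goodness is determined by the conditioning. Let $N(z)$ be the number of good intervals.

For a good $I$, join the endpoints of the arc as follows: go radially to the circle of radius $(1+2b)r_I$ around $z$, then along the circle, then radially out. Do this in two ways that differ by one full turn. After rescaling, these two paths are uniformly Lipschitz, so their differences with $g_I$ lie in a fixed compact set of paths vanishing at $0$ and $1$.

The probability that $\zeta_I$ is uniformly within $b$ of a given element of this compact set is at least some $p>0$, independent of $I$. Indeed, by \eqref{ratio}, the terms of $\zeta_I$ beyond a fixed number of levels are small with probability at least $1/2$, and the remaining terms form a uniformly nondegenerate Gaussian vector. If the arc is within $br_I$ of one of the two paths, it satisfies \eqref{whitney} and makes the same number of turns as that path. So, conditionally, $\Theta_I$ takes two values differing by $1$, each with probability at least $p$.

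The Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet} says that a sum of independent variables, $N$ of which have this property, lies in a given interval of length $L$ with probability at most $C(L+1)/\sqrt{pN}$. Therefore, for $c_1,\nu>0$,
\begin{equation}\label{anti}
P\big(|F(z;X)|\le\nu M,\ N(z)\ge c_1M^2\big)\le\frac{C}{\sqrt{c_1}}\Big(\nu+\frac1M\Big)P(N(z)>0).
\end{equation}

\textbf{Step 3} (there are many good intervals). Let $k_1=\min B$. The set $\{N>0\}$ is contained in $U\cap V_{k_1-1}$. By Proposition \ref{prop:sausage},
\begin{equation}\label{supp}
E|\{N>0\}|\le C2^{-n}.
\end{equation}

On the event in \eqref{tame}, $I$ is good for every $z$ with $(1+2b)r_I\le\dist(z,X(I))\le qr_I$. These points contain a disc of radius $br_I$, centred at distance $(1+3b)r_I$ to the right of a rightmost point of $X(I)$. The sum of $r_I^2$ over all $I$ with level in $B$ is $A$. By \eqref{markov}, with probability at least $1-\delta$,
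\begin{equation}\label{first}
\int N\,dz\ge\pi b^2A/2 .
\end{equation}

For the second moment use $N(z)\le\sum_I1\{|z-X_{t_I}|\le K_1r_I\}$. Fix $J$ of level $k\in B$, and a level $j\le k$ in $B$. For $i\le j$, there are at most $C2^{j-i}$ intervals $I$ of level $j$ with $|t_I-t_J|\asymp2^{-i}$. For each of them, $P(|X_{t_I}-X_{t_J}|\le2K_1r_j)\le Cr_j^2/r_i^2$. Thus
\[
\sum_{I\text{ of level }j}P(|X_{t_I}-X_{t_J}|\le2K_1r_j)\le C\sum_{i\le j}2^{j-i}\frac{r_j^2}{r_i^2}=Ca_jG_j ,
\]
where the term $i=j$ also accounts for $|t_I-t_J|\le2^{-j}$. It follows that
\begin{equation}\label{second}
E\int N^2dz\le C\sum_{j,k\in B}a_ka_jG_j\le C2^nA^2 .
\end{equation}

With probability at least $1-3\delta$, we have \eqref{first}, and the bounds \eqref{supp} and \eqref{second} hold without expectations, with larger constants. On this event, for a small $c_1$, the set $\{N<c_1M^2\}$ carries at most half of $\int N$. The Cauchy--Schwarz inequality then gives
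\[
|\{N\ge c_1M^2\}|\ge\frac{(\int N)^2}{4\int N^2}\ge c_22^{-n}.
\]

\textbf{Step 4} (conclusion). Integrate \eqref{anti} in $z$ and use \eqref{supp}. The part of $\{N\ge c_1M^2\}$ on which $|F|\le\nu M$ has expected area at most $C(\nu+1/M_0)2^{-n}$. If $\nu$ is small and $M_0$ is large, this area is less than $c_22^{-n-1}$ with probability at least $1-\delta$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss} b) and c) for $d=2$]
Suppose that the planar test fails, and fix $\delta,L>0$. The terms with $(2^nA_n)^{1/2}<M_0$ have a finite sum. So we can choose finitely many $n$, and finite subsets of $B_n\setminus\{0\}$, whose numbers $M=M_n$ satisfy $M_n\ge M_0$ and $\sum2^{-n}M_n\ge L$.

Let $F$ be $\varepsilon$-local, with $\varepsilon$ smaller than all the $r_k$ involved, and let $E_n$ be the event of Proposition \ref{prop:tail}. On $E_n$, the decreasing rearrangement of $|F|1_U$ is at least $cM_n$ on the interval $(c2^{-n-1},c2^{-n})$. These intervals are disjoint. By \eqref{markov}, with probability at least $1-8\delta$,
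\[
\int_U|F|\,dz\ge\frac{c^2}2\sum_n2^{-n}M_n1_{E_n}\ge\frac{c^2L}4 .
\]
Let $L\to\infty$, and then $\delta\to0$. Almost surely, the supremum of $\int_U|F_\varepsilon|$ over rational $\varepsilon\in(0,1)$ is infinite. If $G_k\to\infty$, so that $|\Gamma|=0$, we also get $\int_{U\setminus\Gamma}|\Theta|=\infty$ almost surely.

On the other hand, let $S=R+\partial T$ be a flat chain. Since $d\varphi_{z,\varepsilon}=\rho_\varepsilon(\cdot-z)\,dx_1\wedge dx_2$ and $\omega$ is locally integrable,
\begin{equation}\label{flatbound}
\sup_{\varepsilon<1}\int_U|S(\varphi_{z,\varepsilon})|\,dz\le\|T\|_1+C_U\|R\|_1<\infty .
\end{equation}
If $S^{\alpha_m}\to S$, then $F_\varepsilon(z)=S(\varphi_{z,\varepsilon})$, a contradiction. This proves b).

If $\Lk(X)<\infty$, Step 2 of the proof of Theorem \ref{th:curves} gives a flat chain satisfying \eqref{rep}. For this chain, $S(\varphi_{z,\varepsilon})=\Theta(z)$ when $\dist(z,\Gamma)>\varepsilon$. Then \eqref{flatbound} and Fatou's lemma give $\int_{U\setminus\Gamma}|\Theta|<\infty$. This proves c).
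\end{proof}

\subsection{The case of dimension at least three}

Let $d\ge3$ and $\sum a_k=\infty$. If $H<1/2$, part b) follows from the planar case, because the projection of a flat chain on the first two coordinates is a flat chain. So let $H=1/2$. By \eqref{rep}, part b) follows from c).

\medskip
\begin{proof}[Proof of Theorem \ref{th:gauss} c) and d) for $d\ge3$]
\textbf{Step 1} (a Brownian event). Let $W$ be a two-sided Brownian motion, and let $D_j=\{x:x_1=0,\ |x|\le2^{-j-1}\}$. With positive probability, $W$ misses the rim of $D_0$ and has intersection number $1$ with $D_0$. For this it suffices that $W$ stays within $1/4$ of $s\mapsto5se_1$ on $[-1,1]$, and does not return to the unit ball at other times. Brownian scaling is ergodic, so almost surely the same event occurs for some $D_j$ with $j\ge0$.

Fix $\delta>0$. We can therefore choose $J$ and $0<b<2^{-J-2}$ such that, for all large $L$, the path $W|_{[-L,L]}$ has the following property with probability greater than $1-\delta$:
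\begin{quote}
($*$) its endpoints have norm greater than $3$ and, for some $j\le J$, it stays at distance greater than $b$ from the rim of $D_j$ and has intersection number $1$ with $D_j$.
\end{quote}
This is an open condition on the path.

\textbf{Step 2} (good times). Put $X^{k,t}_s=(X_{t+2^{-k}s}-X_t)/r_k$. Its law does not depend on $t$. By regular variation and tightness it converges to that of $W$ as $k\to\infty$. By \eqref{sigma}, each coordinate has variance at least $c|i|^{3/4}$ at an integer time $i\ne0$. Hence the probability that $X^{k,t}$ meets the closed ball of radius $3$ during $[i,i+1]$ is at most
\[
P\big(|X_i^{k,t}|\le3+|i|^{1/100}\big)+Ce^{-c|i|^{1/50}}\le C|i|^{-d(3/8-1/100)} .
\]
This is summable, since $d\geq 3$. Fix $L$ so large that, for every $k$, this ball is avoided at all times $|s|\ge L$ with probability at least $1-\delta$.

For $t\in2^{-k}\mathbb Z\cap[1/4,3/4]$, call $(k,t)$ \emph{good} if three conditions hold:
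\begin{itemize}
\item $X^{k,t}|_{[-L,L]}$ satisfies ($*$);
\item $|X^{k,t}_s|>3$ for all $|s|\ge L$;
\item the segment $[X_0,X_1]$ is at distance greater than $3r_k$ from $X_t$.
\end{itemize}
The last condition has probability tending to one, uniformly in $t$. To see this, condition on everything except $\xi_{[0,1]}$ in Lemma \ref{lem:split} b): the segment is then fixed, and $X_t$ has a bounded density. So, for large $k$, each pair is good with probability at least $1-3\delta$. We consider only such $k$, and require also $L2^{-k}<1/4$.

Apply \eqref{markov} to the proportion of good times at level $k$, with weights $a_k$. Since $\sum a_k=\infty$, with probability at least $1-6\delta$ we have
\begin{equation}\label{goodsum}
\sum_{(k,t)\text{ good}}r_k^2=\infty .
\end{equation}

\textbf{Step 3} (tubes). For a good pair choose $j$ as in ($*$). Let $\mathcal T_{k,t}$ be the image, under $x\mapsto X_t+r_kx$, of the closed $b/2$-neighbourhood of the rim of $D_j$. It is contained in the ball $B(X_t,r_k)$, and its points are at distance between $br_k/2$ and $r_k$ from $\Gamma$. By \eqref{ratio}, a given point lies in tubes of boundedly many levels. At a given level, the balls of two good times $t,t'$ can meet only if $|t-t'|<L2^{-k}$. So the tubes have bounded overlap, and so do the balls of any one level.

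\textbf{Step 4} (conclusion). Let $\psi_j$ be surface measure on $D_j$, mollified at scale $b/2$. For a good pair put
\[
\varphi_{k,t}=r_k\,\psi_j\big((x-X_t)/r_k\big)\,dx^1 .
\]
This form is supported in $B(X_t,r_k)$ and is bounded by $Cr_k$. Its differential is supported in $\mathcal T_{k,t}$ and is bounded by $C$. Its integral along $X$ is $r_k^2$ times an average of intersection numbers that all equal $1$. Every finite sum $\varphi$ of these forms is admissible, with $\|\varphi\|_\infty\le C\sum r_k\le C$ and $\|d\varphi\|_\infty\le C$. So \eqref{goodsum} implies $\Lk(X)=\infty$.

Now write $x=(x_1,x')$. In the rescaled coordinates of a good pair, the spheres
\[
\{x_1=u,\ |x'|=2^{-j-1}+v\},\qquad|u|,|v|\le b/4,
\]
lie in the tube and have linking number $\pm1$ with the loop. A spanning set $K$ meets each of them. The map $x\mapsto(x_1,|x'|)$ is $1$-Lipschitz, so $\Hm^2(K\cap\mathcal T_{k,t})\ge b^2r_k^2/4$. By bounded overlap and \eqref{goodsum}, $\Hm^2(K)=\infty$. Since $\delta$ is arbitrary, both conclusions hold almost surely.
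\end{proof}

\subsection{Remarks for curves close to Brownian motion}

We first derive the form of the planar test stated in the introduction.

\begin{proposition}
If $(a_k)$ is comparable to a nonincreasing sequence, the planar test holds if and only if $\sum_ka_k/(k+1)<\infty$.
\end{proposition}

\begin{proof}
We may assume that $(a_k)$ is nonincreasing. Then $G_k\le(k+1)/a_k$. By the Cauchy--Schwarz inequality, $(\#B_n)^2\le2^{n+1}A_n$. Hence
\[
\sum_n(2^{-n}A_n)^{1/2}\ge c\sum_k\frac1{G_k}\ge c\sum_k\frac{a_k}{k+1}.
\]
Conversely, split each $A_n$ according to the ranges $2^m\le k<2^{m+1}$. Such a range meets $B_n$ only if $2^{n+1}>G_{2^m}$, and $G_{2^m}\ge2^{m-1}/a_{2^{m-1}}$. Summing a geometric series in $n$, we obtain
\[
\sum_n(2^{-n}A_n)^{1/2}\le C+C\sum_{m\ge1}\big(2^ma_{2^m}/G_{2^m}\big)^{1/2}\le C+C\sum_{m\ge0}a_{2^m}.
\]
The last series converges together with $\sum a_k/(k+1)$.
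\end{proof}

\begin{example}
Suppose that the spectral density is $\lambda^{-2}\ell(\lambda)$ for large $\lambda$. If $\ell=(\log\lambda)^{-\beta}$, then \eqref{test} holds for $d\ge3$ exactly when $\beta>1$, and for $d=2$ exactly when $\beta>0$. If $\ell=(\log\log\lambda)^{-\beta}$, it never holds for $d\ge3$, and it holds for $d=2$ exactly when $\beta>1$.
\end{example}

\begin{remark}\label{rem:new}
Take $\ell=(\log\lambda)^{-\beta}$ with $0<\beta\le1$. In $\R^3$ the path almost surely defines no flat chain. Yet, by rotation invariance and Fubini's theorem, its projection on almost every plane defines an integral flat chain.

Let $\mathcal E$ be a measurable class of real functions such that, in every dimension, curves with coordinates in $\mathcal E$ define flat chains. Examples are $C^\gamma$ with $\gamma>1/2$, the continuous functions of finite $p$-variation with $p<2$, and $W_C^{1/2,2}$. Taking three independent coordinates, we see that $P(X^1\in\mathcal E)=0$. So the planar paths of this example lie outside all such classes.
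\end{remark}

\begin{remark}
Fractional Brownian motion satisfies \eqref{test} exactly when $H>1/2$. For $1/4<H\le1/2$, its mollifications converge to its canonical rough path \cite[Chapter 15]{FV}. So $S^\alpha$ converges almost surely along a subsequence to the current given by rough integration, which for $H=1/2$ is the Stratonovich current. By Theorem \ref{th:gauss} b), this current is almost surely not a flat chain, in any dimension $d\ge2$. For Brownian motion in $d\ge3$, part d) excludes every spanning surface of finite area, whatever its multiplicity or orientability.
\end{remark}

\begin{remark}
Three points are not settled here. In the new planar range we prove convergence in probability, hence almost sure convergence only along a subsequence. When $G_k$ is bounded and part c) does not apply, we exclude only the limits of mollifications, and not every chain that $X$ might define through other approximations. Finally, we have no explicit test for spectral measures that are not regularly varying.
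\end{remark}

\begin{thebibliography}{99}
\bibitem{AY} G. Antonelli, R. Young, Area of H\"older curves and coarea formula on the Heisenberg group, arXiv:2605.15987.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{Bou} P. Bouafia, Fractional currents and Young geometric integration, arXiv:2503.09298.
\bibitem{Dou} J. Douglas, Solution of the problem of Plateau, \emph{Trans. Amer. Math. Soc.} 33 (1931), 263--321.
\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Fed2} H. Federer, Real flat chains, cochains and variational problems, \emph{Indiana Univ. Math. J.} 24 (1974), 351--407.
\bibitem{FGGT} F. Flandoli, M. Gubinelli, M. Giaquinta, V. M. Tortorelli, On a relation between stochastic integration and geometric measure theory, arXiv:math/0211458; published as Stochastic currents, \emph{Stochastic Process. Appl.} 115 (2005), 1583--1601.
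\bibitem{FV} P. Friz, N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
\bibitem{GMRT} L. Gennaioli, L. Marinucci, F. Rindler, H. Turnbull, Normal and integral filling norms, arXiv:2612.18885.
\bibitem{HLX} Y. Hakiki, C. Y. Lee, Y. Xiao, Polarity of points for Gaussian random fields in critical dimension, arXiv:2604.08129.
\bibitem{HN} J. Harrison, A. Norton, The Gauss--Green theorem for fractal boundaries, \emph{Duke Math. J.} 67 (1992), 575--588.
\bibitem{HP} J. Harrison, H. Pugh, Existence and soap film regularity of solutions to Plateau's problem, arXiv:1310.0508.
\bibitem{HL} F. R. Harvey, H. B. Lawson, Boundaries of positive holomorphic chains and the relative Hodge question, arXiv:math/0610533.
\bibitem{HMW} R. Hunt, B. Muckenhoupt, R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, \emph{Trans. Amer. Math. Soc.} 176 (1973), 227--251.
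\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem{LG} J.-F. Le Gall, Some properties of planar Brownian motion, Lecture Notes in Math. 1527, Springer, 1992.
\bibitem{Pet} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\bibitem{Sau} I. Sauzedde, L\'evy area without approximation, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022).
\bibitem{SY} B. Schapira, R. Young, Windings of planar random walks and averaged Dehn function, arXiv:0807.2192.
\bibitem{Wer} W. Werner, Sur les points autour desquels le mouvement brownien plan tourne beaucoup, \emph{Probab. Theory Related Fields} 99 (1994), 111--144.
\bibitem{Whi} B. White, The deformation theorem for flat chains, \emph{Acta Math.} 183 (1999), 255--271.
\bibitem{You} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936), 251--282.
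\bibitem{Zus} R. Z\"ust, Functions of bounded fractional variation and fractal currents, arXiv:1802.07125.
\end{thebibliography}

\end{document}
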